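\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pd}{\partial}
\begin{document}

\title{Conservation laws for a general Lorentz connection:\\ the optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact H\"older regularity under which the conservation laws for a general Lorentz connection hold. For covariant Lagrangians of any order, angular momentum is conserved if the arguments of the Lagrangian are bounded, and energy--momentum is conserved if their increments over a distance $h$ are $o(h^{1/3})$. The second law fails for increments $O(h^{1/3})$. We give a minimally coupled, hyperbolic theory of scalar fields, obeying the dominant energy condition, whose weak solutions of class $C^{1,1/3}$ violate it near any point of any smooth spacetime. The exponent is also optimal for the tetrad and for the connection.

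\medskip\noindent
{\bf Keywords} Conservation law $\cdot$ Lorentz connection $\cdot$ Nonmetricity $\cdot$ Noether's theorem $\cdot$ Weak solution $\cdot$ Onsager exponent
\end{abstract}

\section{Introduction}

In the {\em gauge} approach to gravitation, matter couples to two independent potentials, a tetrad and a connection~\cite{gauge,MAG}. Invariance of the action under coordinate transformations and tetrad rotations imposes four {\em conservation laws} for energy--momentum and six for angular momentum. Pop\l awski derived them for a {\em general} Lorentz connection, with torsion and nonmetricity~\cite{Pop}. They are also known for nonminimal couplings~\cite{OP,LP}; for a recent application see~\cite{Ios}. All these derivations apply the chain rule to the Lagrangian. They therefore use one more derivative of each field than the action contains, and do not cover {\em weak solutions}.

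In hydrodynamics, Onsager predicted that the conservation of energy requires one third of a derivative~\cite{Ons}. Exponents above $1/3$ do suffice, for the Euler equations~\cite{Eyi,CET,CCFS} and for general first-order systems of conservation laws~\cite{GMS,BGSTW}. Shock waves dissipate energy, but they are discontinuous. Continuous nonconservative Euler flows exist for every H\"older exponent below $1/3$~\cite{Ise}. The method used there, convex integration, has been extended to magnetohydrodynamics and compressible flows~\cite{ext}, and gives nonunique $C^1$ solutions in elastodynamics~\cite{MQ}. At the {\em endpoint} $1/3$ there are fields with a nonzero energy flux that are not required to solve any equation~\cite{Eyi,CCFS}, and externally forced flows that obey a critical integral bound~\cite{CP}. The unforced endpoint problem for the Euler equations is listed as open in~\cite{Dri}.

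In this paper we settle the corresponding problem for the conservation laws of~\cite{Pop}, endpoint included. Sections~\ref{s:var}--\ref{s:EM} extend these laws to weak solutions of Lagrangians of any order, with a nondifferentiable tetrad and connection. The angular momentum law needs only boundedness, and the energy--momentum law needs increments $o(h^{1/3})$ in a cubic mean. Sections~\ref{s:res}--\ref{s:dyn} contain the main result: an explicit, unforced solution of a covariant hyperbolic theory, whose first derivatives are H\"older continuous with exponent exactly $1/3$, and which does not conserve energy--momentum. Section~\ref{s:geo} shows that the same exponent is critical for each gravitational potential.

\section{Infinitesimal gauge transformations}
\label{s:var}

Let $e^a_\mu$ be a tetrad with determinant $\fe>0$, and let $g_{\mu\nu}=\eta_{ab}e^a_\mu e^b_\nu$, where $\eta=\mathrm{diag}(1,-1,-1,-1)$. No symmetry is imposed on the Lorentz connection $\omega^a{}_{b\mu}$. Its torsion, curvature and nonmetricity are\footnote{Our torsion is defined without the factor $1/2$ used in~\cite{Pop}, and our Lie derivative has the opposite sign.}
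\begin{align}
S^a{}_{\mu\nu}&=\pd_\mu e^a_\nu+\omega^a{}_{b\mu}e^b_\nu-(\mu\leftrightarrow\nu),\nonumber\\
R^a{}_{b\mu\nu}&=\pd_\mu\omega^a{}_{b\nu}+\omega^a{}_{c\mu}\omega^c{}_{b\nu}-(\mu\leftrightarrow\nu),\qquad
N_{ab\mu}=-2\omega_{(ab)\mu}.
\end{align}
The covariant derivative $D_\mu$ acts on Lorentz indices only. The matter fields $\phi$ may carry tensor and spinor indices. In this section all fields are smooth.

A {\em tetrad rotation} with parameters $\lambda_{ab}=-\lambda_{ba}$ acts by
\begin{equation}
\delta_\lambda e^a_\mu=\lambda^a{}_b e^b_\mu,\qquad
\delta_\lambda\omega^a{}_{b\mu}=-D_\mu\lambda^a{}_b,\qquad
\delta_\lambda\phi=\tfrac12\lambda_{ab}G^{ab}\phi,
\label{rot}
\end{equation}
where $G^{ab}$ are the Lorentz generators. A vector field $\xi$ acts by the {\em Lie derivative}:
\begin{align}
\mathcal L_\xi e^a_\mu&=\xi^\nu\pd_\nu e^a_\mu+e^a_\nu\pd_\mu\xi^\nu
=\xi^\nu S^a{}_{\nu\mu}+D_\mu(\xi^\nu e^a_\nu)-\xi^\nu\omega^a{}_{b\nu}e^b_\mu,\nonumber\\
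\mathcal L_\xi\omega^a{}_{b\mu}&=\xi^\nu\pd_\nu\omega^a{}_{b\mu}+\omega^a{}_{b\nu}\pd_\mu\xi^\nu
=\xi^\nu R^a{}_{b\nu\mu}+D_\mu(\xi^\nu\omega^a{}_{b\nu}).
\label{Lie}
\end{align}
We combine the two into a {\em covariant translation}:
\begin{equation}
\delta_\xi=\mathcal L_\xi+\delta_\lambda,\qquad \lambda_{ab}=\xi^\nu\omega_{[ab]\nu}.
\label{cov}
\end{equation}

Let $\fT^\mu_a$ and $\fS_a{}^{b\mu}$ be arbitrary smooth densities. For compactly supported $\lambda$ and $\xi$, partial integration gives
\begin{align}
\int\bigl(-\fT^\mu_a\delta_\lambda e^a_\mu+\tfrac12\fS_a{}^{b\mu}\delta_\lambda\omega^a{}_{b\mu}\bigr)d^4x&=\int\fB^{ab}\lambda_{ab}\,d^4x,\label{pair1}\\
\int\bigl(-\fT^\mu_a\delta_\xi e^a_\mu+\tfrac12\fS_a{}^{b\mu}\delta_\xi\omega^a{}_{b\mu}\bigr)d^4x&=\int\fK_\nu\xi^\nu\,d^4x,\label{pair2}
\end{align}
where
\begin{align}
\fB_a{}^b&=\tfrac12D_\mu\fS_a{}^{b\mu}-\fT^\mu_ae^b_\mu,\label{B}\\
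\fK_\nu&=e^a_\nu D_\mu\fT^\mu_a-\fT^\mu_aS^a{}_{\nu\mu}+\tfrac12\fS_a{}^{b\mu}R^a{}_{b\nu\mu}+\tfrac12\fB^{ab}N_{ab\nu}.\label{K}
\end{align}
If the first forms of the Lie derivatives~(\ref{Lie}) are used, the same quantity reads
\begin{equation}
\fK_\nu=\pd_\mu\bigl(\fT^\mu_ae^a_\nu-\tfrac12\fS_a{}^{b\mu}\omega^a{}_{b\nu}\bigr)
-\fT^\mu_a\pd_\nu e^a_\mu+\tfrac12\fS_a{}^{b\mu}\pd_\nu\omega^a{}_{b\mu}+\fB^{ab}\omega_{[ab]\nu}.
\label{K2}
\end{equation}

\section{Dynamical sources of weak solutions}
\label{s:src}

Let the Lagrangian density be a smooth function $\fL=F(U)$ of the list
\begin{equation}
U=(\pd^I\phi,\ \pd^{I'}e,\ \pd^{I''}\omega),\qquad |I|\le k_\phi,\quad |I'|\le k_e,\quad |I''|\le k_\omega,
\end{equation}
where $k_\phi,k_e\le k_\omega+1$. This inequality can always be arranged by lengthening the list. Minimal coupling of fields with Lorentz and spinor indices has $(k_\phi,k_e,k_\omega)=(1,0,0)$. Couplings to torsion and curvature are covered by $(1,1,1)$. We assume that the action is invariant:
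\begin{equation}
\int F'(U)\cdot\delta U\,d^4x=0
\label{inv}
\end{equation}
for all smooth fields and all transformations $\delta_\lambda$, $\mathcal L_\xi$ with compactly supported parameters.

The Euler--Lagrange expression $\fE$, the {\em dynamical energy--momentum} density $\fT$ and the {\em connection-conjugate} density $\fS$ are defined by
\begin{equation}
\int F'(U)\cdot\delta U\,d^4x=\int\bigl(\fE\,\delta\phi-\fT^\mu_a\delta e^a_\mu+\tfrac12\fS_a{}^{b\mu}\delta\omega^a{}_{b\mu}\bigr)d^4x
\label{src}
\end{equation}
for arbitrary smooth, compactly supported variations. For a smooth solution of $\fE=0$, Eqs.~(\ref{pair1}), (\ref{pair2}) and~(\ref{inv}) give
\begin{equation}
\fB^{[ab]}=0,\qquad \fK_\nu=0.
\label{laws}
\end{equation}
These are the conservation laws for angular momentum and energy--momentum of~\cite{MAG,Pop}, written with Lorentz indices.

We now drop smoothness. We call a configuration {\em bounded} if every point has a neighborhood on which $U$, formed with weak derivatives, is a measurable function with values in a compact convex subset of the domain of $F$. Every configuration with continuous $U$ is bounded. For a bounded configuration, Eq.~(\ref{src}) defines $\fE$, $\fT$ and $\fS$ as distributions. It is a {\em weak solution} if $\fE=0$.

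The products in Eqs.~(\ref{B}) and~(\ref{K}) may then be undefined, so we regularize each factor. In any chart and Lorentz frame, let $f^\ep=\rho_\ep*f$. Here $\rho_\ep(h)=\ep^{-4}\rho(h/\ep)$, and $\rho\ge0$ is any smooth function of unit integral supported in the unit ball. We write $\fB_{(\ep)}$ and $\fK_{(\ep)}$ for the expressions~(\ref{B}) and~(\ref{K}) built from $e^\ep,\omega^\ep,\fT^\ep,\fS^\ep$. We say that a law in~(\ref{laws}) {\em holds} if its regularized left side tends to zero as a distribution when $\ep\to0$. If $e$ and $\omega$ are smooth, this is the ordinary distributional meaning of the law.

Convolution commutes with differentiation, so Eq.~(\ref{src}) remains true with $F'(U)$, $\fE$, $\fT$, $\fS$ replaced by their regularizations. In it we choose for $\delta$ a gauge transformation of the smooth fields $\phi^\ep,e^\ep,\omega^\ep$. We then use $\fE^\ep=0$ and subtract Eq.~(\ref{inv}) written for these fields. The result is an exact identity for weak solutions:
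\begin{equation}
\int\bigl(-\fT^\ep\cdot\delta e^\ep+\tfrac12\fS^\ep\cdot\delta\omega^\ep\bigr)d^4x=\int r_\ep\cdot\delta U^\ep\,d^4x,
\qquad r_\ep=(F'(U))^\ep-F'(U^\ep).
\label{master}
\end{equation}
By a partition of unity we may assume that the gauge parameters are supported in a small ball $B$. Norms are taken over $B$, and $c$ denotes various positive constants. Both terms of $r_\ep$ are uniformly bounded and tend to $F'(U)$ almost everywhere. Hence
\begin{equation}
\|r_\ep\|_{L^1}\to0.
\label{r1}
\end{equation}

\section{Conservation of angular momentum}
\label{s:AM}

A rotation~(\ref{rot}) differentiates its parameters but not the fields. For fixed smooth $\lambda$, the variation $\delta_\lambda U^\ep$ is therefore an affine function of $U^\ep$ with smooth coefficients, and is bounded uniformly in $\ep$. Equations~(\ref{pair1}), (\ref{master}) and~(\ref{r1}) give
\begin{equation}
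\Bigl|\int\fB_{(\ep)}^{ab}\lambda_{ab}\,d^4x\Bigr|\le c\|r_\ep\|_{L^1}\to0.
\end{equation}
Thus {\em the conservation law for angular momentum holds for every bounded weak solution.}

If $k_e=k_\omega=0$, then $\fT$ and $\fS$ are locally bounded functions, and the products in Eq.~(\ref{B}) converge in $L^1$. In this case $\fB^{[ab]}=0$ is an ordinary distributional equation, even for a discontinuous tetrad and connection.

\section{Conservation of energy--momentum}
\label{s:EM}

For a translation, $\mathcal L_\xi U^\ep$ equals $\xi^\nu\pd_\nu U^\ep$ plus terms linear in $U^\ep$. The compensating rotation in Eq.~(\ref{cov}) has the parameters $\xi^\nu\omega^\ep_{[ab]\nu}$. It contributes derivatives of $\omega^\ep$ of order at most $\max(k_\phi,k_e,k_\omega+1)=k_\omega+1$. Those of order $k_\omega+1$ enter linearly, with bounded coefficients. Consequently
\begin{equation}
|\delta_\xi U^\ep|\le c\,(1+|\pd U^\ep|).
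\label{dU}
\end{equation}

We measure the increments of $U$ by the cubic mean used in~\cite{BGSTW}:
\begin{equation}
\Delta(\ep)=\ep^{-4}\int_{|h|<\ep}\int_B|U(x-h)-U(x)|^3\,d^4x\,d^4h.
\end{equation}
The next step is the commutator estimate of~\cite{CET,GMS}. We expand $F'(U(x-h))$ about $U^\ep(x)$ and average with $\rho_\ep(h)$. The linear term drops out. Since the mean value minimizes the mean square deviation,
\begin{equation}
|r_\ep(x)|\le c\int\rho_\ep(h)|U(x-h)-U^\ep(x)|^2d^4h\le c\int\rho_\ep(h)|U(x-h)-U(x)|^2d^4h.
\end{equation}
We also have $\pd U^\ep(x)=\int\pd\rho_\ep(h)\,(U(x-h)-U(x))\,d^4h$. Jensen's inequality gives
\begin{equation}
\|r_\ep\|_{L^{3/2}}\le c\,\Delta^{2/3},\qquad \|\pd U^\ep\|_{L^3}\le c\,\ep^{-1}\Delta^{1/3}.
\end{equation}
Equations~(\ref{pair2}), (\ref{master}), (\ref{dU}) and H\"older's inequality now yield
\begin{equation}
\Bigl|\int\fK_{(\ep)\nu}\,\xi^\nu d^4x\Bigr|\le c\|r_\ep\|_{L^1}+c\,\frac{\Delta(\ep)}{\ep}.
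\end{equation}
Thus {\em the conservation law for energy--momentum holds for every bounded weak solution that locally satisfies}
\begin{equation}
\Delta(\ep)=o(\ep).
\label{cond}
\end{equation}
In particular it holds if the increments of $U$ are locally uniformly $o(|h|^{1/3})$.\footnote{If there are no matter fields, the condition $\fE=0$ is empty, and the two results give the Bianchi identities of a gravitational Lagrangian.}

For minimal coupling it is enough that $\phi\in C^{1,s}$ and $e,\omega\in C^{0,s}$ with $s>1/3$, although torsion and curvature are then only distributions. For translation-invariant Lagrangians $F(\pd\phi)$ in flat spacetime, the result reduces to a case of the theorems on companion laws in~\cite{GMS,BGSTW}. It remains to show that $o$ cannot be replaced by $O$.

\section{Resonant Weierstrass waves}
\label{s:res}

Let $\alpha,\beta$ be two angles, and put
\begin{equation}
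(\theta_1,\theta_2,\theta_3,\theta_4)=(\alpha,\ \beta,\ \alpha+\beta,\ \alpha-\beta),\qquad q=2^{-1/3}.
\end{equation}
For a small real amplitude $\sigma\ne0$ we define four {\em Weierstrass waves} and a cubic form:
\begin{equation}
u_i=\sigma\sum_{m=0}^\infty q^m\sin(2^m\theta_i),\qquad
C(u)=q\,u_1u_2(u_3-u_4)+u_1u_3u_4.
\label{W}
\end{equation}
Sums over $i$ will always be written out. The waves are of class $C^{0,1/3}$, because
\begin{equation}
\sum_{m\ge0}q^m\min(1,2^m|h|)\le c|h|^{1/3}.
\label{Hol}
\end{equation}
The derivatives $C_i=\pd C/\pd u_i$ are
\begin{equation}
\begin{aligned}
C_1&=q\,u_2(u_3-u_4)+u_3u_4,&\qquad C_2&=q\,u_1(u_3-u_4),\\
C_3&=q\,u_1u_2+u_1u_4,& C_4&=-q\,u_1u_2+u_1u_3.
\end{aligned}
\label{Ci}
\end{equation}
Each monomial of $C_i$ is a product $u_ju_k$ with $i,j,k$ distinct.

Let $\Pi_i$ keep the Fourier modes that depend on $\theta_i$ alone. We call these modes {\em resonant}. Let $u^n_i$, $n\ge1$, be the series~(\ref{W}) cut off at $m=n$. Then
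\begin{equation}
u^n_ju^n_k=\frac{\sigma^2}{2}\sum_{m,m'=0}^nq^{m+m'}\bigl[\cos(2^m\theta_j-2^{m'}\theta_k)-\cos(2^m\theta_j+2^{m'}\theta_k)\bigr].
\label{prod}
\end{equation}
For distinct $i,j,k$, the linear relation among $\theta_i,\theta_j,\theta_k$ is unique up to a factor. Those that occur here are $\theta_1+\theta_2=\theta_3$, $\theta_1-\theta_2=\theta_4$ and $\theta_3+\theta_4=2\theta_1$. They fix the sign and the value of $m-m'$ in a resonant term. With $E_n(\theta)=\frac12\sigma^2\sum_{m=0}^nq^{2m}\cos(2^m\theta)$ we find
\begin{equation}
\begin{aligned}
\Pi_1(u^n_2u^n_3)&=-\Pi_1(u^n_2u^n_4)=E_n(\theta_1),&\qquad \Pi_1(u^n_3u^n_4)&=-E_n(2\theta_1),\\
\Pi_2(u^n_1u^n_3)&=E_n(\theta_2),& \Pi_2(u^n_1u^n_4)&=E_n(\theta_2),\\
\Pi_3(u^n_1u^n_2)&=-E_n(\theta_3),& \Pi_3(u^n_1u^n_4)&=qE_{n-1}(\theta_3),\\
\Pi_4(u^n_1u^n_2)&=E_n(\theta_4),& \Pi_4(u^n_1u^n_3)&=qE_{n-1}(\theta_4).
\end{aligned}
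\end{equation}
We insert these in Eq.~(\ref{Ci}). Since $2q^3=1$, the combination $2qE_n(\theta_1)-E_n(2\theta_1)$ telescopes. Only the lowest and the highest frequencies survive:
\begin{equation}
\Pi_iC_i(u^n)=\delta_{i1}\,q\sigma^2\cos\alpha+R^n_i,
\label{res}
\end{equation}
where
\begin{equation}
R^n_1=-\sigma^2q^{2n+3}\cos(2^{n+1}\theta_1),\qquad R^n_2=0,\qquad
R^n_i=-\tfrac12\sigma^2q^{2n+1}\cos(2^n\theta_i)\quad(i=3,4).
\label{R}
\end{equation}

The remainders $R^n_i$ tend to zero uniformly, but they do a finite amount of work on the waves. Indeed, $u^n_i\pd R^n_i$ is a sum of $O(n)$ modes with coefficients $O(2^{n/3})$. The nonconstant modes have frequencies at least $2^{n-1}$, so their sum tends to zero as a distribution. A constant mode occurs only for $i=3,4$, and equals $\frac14\sigma^3q^{3n+1}2^n\pd\theta_i=\frac14q\sigma^3\pd\theta_i$. Therefore
\begin{equation}
\sum_iu^n_i\,\pd R^n_i\ \longrightarrow\ \kappa\,\pd\alpha,\qquad \kappa=\tfrac12q\sigma^3=2^{-4/3}\sigma^3.
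\label{work}
\end{equation}

Lacunary series with a nonzero flux go back to Eyink~\cite{Eyi}, and resonant triads of hyperbolic waves to Majda and Rosales~\cite{MR}. The cancellation~(\ref{res}) is analogous to the Kolmogorov fixed point of the dyadic model~\cite{CFP}. We next build a local field theory in which these waves form an exact solution.\footnote{Tao used the strategy of designing an equation around a dyadic model for an averaged, nonlocal Navier--Stokes equation~\cite{Tao}.}

\section{Canonical energy--momentum at the critical exponent}
\label{s:can}

We work first on an auxiliary space $\mathbb R^4$ with coordinates $X^A=(T,X,Y,Z)$, and set
\begin{equation}
\alpha=T+Y,\qquad\beta=2(T+Y)+X.
\end{equation}
The spatial derivatives
\begin{equation}
d_1=\pd_X,\qquad d_2=2\pd_X-\pd_Y,\qquad d_3=3\pd_X-\pd_Y,\qquad d_4=\pd_X-\pd_Y
\end{equation}
act on the phases by
\begin{equation}
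(d_i\theta_j)=\begin{pmatrix}0&1&1&-1\\-1&0&-1&-1\\-1&1&0&-2\\-1&-1&-2&0\end{pmatrix}.
\label{mat}
\end{equation}
Thus $d_i$ annihilates exactly the modes kept by $\Pi_i$. In particular $d_iu_i=0$.

Let $\zeta$ be a smooth, compactly supported function equal to $1$ on the unit ball, and put
\begin{equation}
K(u)=\tfrac12|u|^2+\zeta(u/r)\,C(u).
\end{equation}
The Hessian of the second term is $O(r)$. We fix $r$ so small that $\frac34\le K''\le\frac54$. The Legendre transform $H$ of $K$ is then smooth on $\mathbb R^4$, vanishes at the origin together with its gradient, and obeys $\frac45\le H''\le\frac43$. We take $\sigma$ so small that the waves~(\ref{W}) satisfy $|u|<r$. For such $u$ and $\ell_i=u_i+C_i(u)$ we have
\begin{equation}
H_i(\ell)=u_i,\qquad H(\ell)=u\cdot\ell-K(u)=\tfrac12|u|^2+2C(u),
\label{Leg}
\end{equation}
where $H_i=\pd H/\pd\ell_i$.

For eight scalar fields $\Phi=(\psi_i,\chi_i)$ we consider the Lagrangian
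\begin{align}
L(\pd\Phi)&=\sum_i\Bigl[\psi_{i,T}^2+\tfrac12\chi_{i,T}^2-\tfrac12\bigl((d_i\psi_i)^2+\psi_{i,Y}^2+\psi_{i,Z}^2+\chi_{i,Y}^2+\chi_{i,Z}^2\bigr)\Bigr]-H(\ell),\label{L}\\
\ell_i&=\psi_{i,T}-d_i\chi_i.\nonumber
\end{align}
Its {\em canonical energy--momentum} tensor is $\Theta^A_B=L^A\cdot\Phi_{,B}-\delta^A_BL$, where $L^A=\pd L/\pd\Phi_{,A}$.

The Hessian of $L$ is bounded. The Lagrangian is uniformly convex in the time derivatives, because $2-H''\ge\frac23$. It is uniformly concave in the space derivatives, because $H''\ge\frac45$ and $d_i,\pd_Y,\pd_Z$ are independent for each $i$. We call a Lagrangian with these two properties {\em regularly hyperbolic}; this is a strong form of the condition in~\cite{Chr}. By convexity, $\Theta^T_T\ge c|\Phi_{,T}|^2-L|_{\Phi_{,T}=0}$. Concavity then shows that the energy is positive:
\begin{equation}
\Theta^T_T\ge c|\pd\Phi|^2.
\end{equation}
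Contracting the characteristic equation with a unit polarization vector gives $a_2\Omega^2+a_1\Omega-a_0=0$ for the frequency $\Omega$ at a wave vector $k\neq0$. The coefficients are real, with $a_2\ge\frac23$, $|a_1|\le c|k|$ and $0<a_0\le c|k|^2$. All characteristic speeds are therefore real and bounded by a constant $v$.

The field equations $\pd_AL^A=0$ are
\begin{align}
\pd_T\bigl(2\psi_{i,T}-H_i(\ell)\bigr)-d_i^2\psi_i-\psi_{i,YY}-\psi_{i,ZZ}&=0,\label{EL1}\\
\chi_{i,TT}-\chi_{i,YY}-\chi_{i,ZZ}+d_iH_i(\ell)&=0.\label{EL2}
\end{align}
Suppose that $\Phi$ is of class $C^1$, depends only on $T+Y$ and $X$, and satisfies
\begin{equation}
\psi_{i,T}=u_i,\qquad d_i\psi_i=0,\qquad d_i\chi_i=-C_i(u).
\label{red}
\end{equation}
Then $H_i(\ell)=u_i$ by Eq.~(\ref{Leg}). Since $\pd_T-\pd_Y$ and $\pd_Z$ annihilate $\Phi$, and $d_iu_i=0$, both field equations hold as distributions.

The first two conditions in~(\ref{red}) are solved by
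\begin{equation}
\psi_i=-\frac{\sigma}{\pd_T\theta_i}\sum_{m\ge0}q^m2^{-m}\cos(2^m\theta_i),\qquad (\pd_T\theta_i)=(1,2,3,-1).
\label{psi}
\end{equation}
For the third, we use Eqs.~(\ref{Ci}) and~(\ref{prod}) to write $(1-\Pi_i)C_i(u)$ as a sum of terms $b\cos\vartheta$, where
\begin{equation}
\vartheta=2^m\theta_j\pm2^{m'}\theta_k,\qquad d_i\vartheta\ne0,\qquad |b|\le\sigma^2q^{m+m'}.
\end{equation}
Summing over the same terms, we define
\begin{equation}
\chi_i=-\sum\frac{b}{d_i\vartheta}\sin\vartheta-\delta_{i1}\,q\sigma^2X\cos\alpha.
\label{chi}
\end{equation}

This series has no small divisors. Let $M=\max(m,m')$. Since $i,j,k$ are distinct, Eq.~(\ref{mat}) shows that $\pm d_i\vartheta$ is a sum or difference of two powers of $2$, one of which is at least $2^M$. As it is not zero, $|d_i\vartheta|\ge2^{M-1}$. The coefficients $|b|$ with a given $M$ add up to $O(\sigma^2q^M)$. The corresponding part of $\chi_i$ thus has first derivatives $O(\sigma^2q^M)$ and second derivatives $O(\sigma^2q^M2^M)$. By Eq.~(\ref{Hol}), $\Phi$ is locally of class $C^{1,1/3}$, and $\pd\Phi=O(\sigma)$ on bounded sets.

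Let $\chi^n_i$ be the expression~(\ref{chi}) with the sum restricted to $M\le n$. Then $\pd\chi^n_i\to\pd\chi_i$ uniformly, and Eq.~(\ref{res}) gives
\begin{equation}
d_i\chi^n_i=-C_i(u^n)+R^n_i.
\label{chin}
\end{equation}
The limit $n\to\infty$ is the third condition in~(\ref{red}). Hence $\Phi$ is a weak solution on all of $\mathbb R^4$.

We now compute the divergence of $\Theta$. On the solution, Eq.~(\ref{Leg}) gives $L=-2C(u)$. The vector fields $L^A\pd_A$ conjugate to $\psi_i$ and $\chi_i$ are, respectively,
\begin{equation}
u_i(\pd_T-\pd_Y)\qquad\mbox{and}\qquad\chi_{i,T}(\pd_T-\pd_Y)+u_id_i.
\end{equation}
The parts along $\pd_T-\pd_Y$ do not contribute to the divergence, so
\begin{equation}
\pd_A\Theta^A_B=\sum_id_i(u_i\,\pd_B\chi_i)+2\pd_BC(u).
\end{equation}
The right side is the distributional limit of the same expression formed with the smooth functions $u^n,\chi^n$. Since $C$ is homogeneous of degree three, $\sum_iu^n_i\pd_BC_i(u^n)=2\pd_BC(u^n)$. By Eq.~(\ref{chin}) and $d_iu^n_i=0$, that expression reduces to $\sum_iu^n_i\pd_BR^n_i$. Equation~(\ref{work}) gives
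\begin{equation}
\pd_A\Theta^A_B=\kappa\,\pd_B\alpha.
\label{anom}
\end{equation}
Thus {\em the smooth, translation-invariant, regularly hyperbolic Lagrangian~(\ref{L}), whose energy is positive, has a weak solution locally of class $C^{1,1/3}$ that produces energy at the constant rate $\kappa=2^{-4/3}\sigma^3$ per unit volume.} The rate has either sign, according to the sign of $\sigma$.

\section{Dynamical energy--momentum at the critical exponent}
\label{s:dyn}

To obtain a covariant theory we promote the coordinates $X^A$ to four scalar fields on spacetime, as in parametrized field theory~\cite{par}, and give them a kinetic term. Let
\begin{equation}
J=\det(\pd_\mu X^A)>0,\qquad p_A=E^\mu_A\pd_\mu\Phi,
\end{equation}
where $E^\mu_A$ is the inverse of the matrix $\pd_\mu X^A$. With $f$ running over the four fields $\alpha=T+Y$, $X$, $Y$, $Z$, we set
\begin{equation}
\fL=\tfrac12\fe\sum_fg^{\mu\nu}\pd_\mu f\,\pd_\nu f+J\,L(p).
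\label{Lcov}
\end{equation}
This is a first-order Lagrangian density for twelve scalar fields, and it satisfies Eq.~(\ref{inv}). It is minimally coupled: $\fL/\fe$ depends only on the derivatives $e^\mu_a\pd_\mu$ of the fields. The second term contains neither the tetrad nor the connection. Hence $\fS=0$, and
\begin{equation}
\fT^\mu_ae^a_\nu=\fe\sum_f\bigl(\pd^\mu f\,\pd_\nu f-\tfrac12\delta^\mu_\nu\,\pd^\rho f\,\pd_\rho f\bigr).
\label{T}
\end{equation}
This is the energy--momentum density of four ordinary massless scalars. It obeys the {\em dominant energy condition} for every configuration.

The derivatives of the second term in Eq.~(\ref{Lcov}) are
\begin{equation}
\frac{\pd(JL)}{\pd(\pd_\mu\Phi)}=JE^\mu_AL^A,\qquad
\frac{\pd(JL)}{\pd(\pd_\mu X^B)}=-JE^\mu_A\Theta^A_B.
\end{equation}
Suppose that $x\mapsto X^A(x)$ is a smooth diffeomorphism onto its image. A change of variables in the integral against a test function gives $\pd_\mu(JE^\mu_AV^A)=J\,\pd_AV^A$ for every continuous $V^A$. The field equations $\fE=0$ therefore become
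\begin{equation}
\pd_AL^A=0,\qquad \fe\sum_f\frac{\pd f}{\pd X^B}\,\Box f=J\,\pd_A\Theta^A_B,
\label{ELcov}
\end{equation}
where $\fe\,\Box f=\pd_\mu(\fe g^{\mu\nu}\pd_\nu f)$. We take for $\Phi$ the functions~(\ref{psi}) and~(\ref{chi}) of $X^A(x)$. The first equation is then satisfied. By Eq.~(\ref{anom}), the second one reads
\begin{equation}
\Box X=\Box Y=\Box Z=0,\qquad \fe\,\Box\alpha=\kappa J,\qquad J=\det\frac{\pd(\alpha,X,Y,Z)}{\pd(x^0,x^1,x^2,x^3)}.
\label{clock}
\end{equation}

Let $e,\omega$ be any smooth potentials and $x_0$ any point. The first three equations in~(\ref{clock}) are linear wave equations. Once they are solved, the fourth is a linear wave equation for $\alpha$ with smooth coefficients. The Cauchy problem thus gives a smooth solution near $x_0$ with
\begin{equation}
X^A=0,\qquad \pd_\mu(T,X,Y,Z)=(e^0_\mu,\ \Lambda e^1_\mu,\ \Lambda e^2_\mu,\ \Lambda e^3_\mu)\qquad\mbox{at }x_0,
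\label{data}
\end{equation}
where $\Lambda>v$ is a fixed constant. Near $x_0$ the map $X^A$ is a diffeomorphism with $J>0$. We have obtained a weak solution of class $C^{1,1/3}$.

This solution lies in the hyperbolic and causal range of the theory. At the values~(\ref{data}) and $\pd\Phi=0$, the Hessian of $\fL$ is the direct sum of the Hessians of the free term and of $JL$ with respect to $\pd\Phi$. It is regularly hyperbolic in the frame $e^a_\mu$. By continuity it remains so along the solution near $x_0$, if $\sigma$ is small. To find the characteristics, we shift $\pd_\mu X^A$ by $\tau k_\mu y^A$ and $\pd_\mu\Phi$ by $\tau k_\mu z$. With $k_A=E^\mu_Ak_\mu$ and $\hat z=z-p_Ay^A$, the term $JL$ becomes
\begin{equation}
J\,(1+\tau k_By^B)\;L\Bigl(p_A+\frac{\tau k_A\hat z}{1+\tau k_By^B}\Bigr).
\end{equation}
Its second derivative at $\tau=0$ is $JL''(p)(k\otimes\hat z,k\otimes\hat z)$. The principal symbol is therefore block diagonal in $(y,\hat z)$. The characteristics are the light cone and those of the Lagrangian~(\ref{L}). At $x_0$ the speeds of the latter are at most $v/\Lambda<1$, and they stay below $1$ nearby.

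The sources~(\ref{T}) are those of the free Lagrangian for the smooth fields $f$. Applied to that Lagrangian, Eqs.~(\ref{pair2}), (\ref{inv}) and~(\ref{src}) give $\fK_\nu=\fe\sum_f\Box f\,\pd_\nu f$. By Eq.~(\ref{clock}),
\begin{equation}
\fK_\nu=\kappa J\,\pd_\nu\alpha\ne0.
\label{main}
\end{equation}
This is our main result. {\em Near every point of every spacetime with a smooth tetrad and a smooth general Lorentz connection, the minimally coupled Lagrangian~(\ref{Lcov}) has a weak solution of class $C^{1,1/3}$ that violates the conservation law for energy--momentum at every point. Along this solution the theory is regularly hyperbolic, no characteristic speed exceeds that of light, and the dominant energy condition holds.}

The density~(\ref{T}) is smooth, so Eq.~(\ref{main}) involves no regularization. In Minkowski spacetime with $\omega=0$, Eqs.~(\ref{clock}) have the global solution
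\begin{equation}
T=\frac{\exp(\kappa\Lambda^3x^0)-1}{\kappa\Lambda^3},\qquad (X,Y,Z)=\Lambda\,(x^1,x^2,x^3).
\end{equation}
All components of~(\ref{T}) then depend on time alone, so no region receives a net flux of energy. Nevertheless the energy density,
\begin{equation}
\fT^0_0=\tfrac12\exp(2\kappa\Lambda^3x^0)+2\Lambda^2,
\end{equation}
is strictly monotonic.

\section{Tetrads and connections at the critical exponent}
\label{s:geo}

In the preceding example only the matter fields are rough. We now give two examples with $k_e=k_\omega=0$ in which only one gravitational potential is rough. We take the waves~(\ref{W}) with $\alpha=x^1$, $\beta=x^2$ and small $\sigma$, and define
\begin{equation}
(n_0,n_1,n_2,n_3)=(1,\ 1+u_1,\ 1+u_3-qu_2,\ 1+u_4+qu_2),\qquad G(u)=n_1n_2n_3.
\end{equation}
The cubic part of $G$ is $C(u)-q^2u_1u_2^2$.

Let $\langle\,\cdot\,\rangle$ denote the mean over a period, and let $G_i=\pd G/\pd u_i$. Since regularization multiplies each Fourier mode by a constant, only $\Pi_iG_i(u)$ contributes to $\langle(G_i(u))^\ep\pd_\nu u_i^\ep\rangle$. The terms of $G$ of degree at most two add to $\Pi_iG_i$ an affine function of $u_i$, whose contribution vanishes. The term $u_1u_2^2$ does not contribute either, because $\Pi_1(u_2^2)$ is constant and $\Pi_2(u_1u_2)=0$. The limit $n\to\infty$ of Eq.~(\ref{res}) leaves
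\begin{equation}
\sum_i\bigl\langle(G_i(u))^\ep\,\pd_\nu u^\ep_i\bigr\rangle=q\sigma^3\bigl\langle(\cos\alpha)^\ep\,\pd_\nu(\sin\alpha)^\ep\bigr\rangle\ \longrightarrow\ \kappa\,\pd_\nu\alpha.
\label{mean}
\end{equation}

For a {\em rough tetrad} we take $e^a_\mu=\mathrm{diag}(n_0,n_1,n_2,n_3)$, $\omega=0$ and a free massless field, $\fL=\fe g^{\mu\nu}\pd_\mu\phi\,\pd_\nu\phi$. The metric is static, so $\phi=x^0$ is a weak solution. On this family of configurations $\fL=G(u)$.

For a {\em rough connection} we take $e^a_\mu=\delta^a_\mu$ and $\omega_{ab\mu}=-\frac12M_{ab}n_\mu$, where $M^a{}_b=\mathrm{diag}(1,2,3,4)$. From the nonmetricity we form $Q_c=N^a{}_{ac}$, $A^a{}_b=N^a{}_{bc}Q^c$ and four scalars:
\begin{equation}
I_j=Q_a(A^j)^a{}_bQ^b=100\,(10\,n_an^a)^j\sum_{c=0}^3\eta^{cc}(c+1)^jn_c^2,\qquad j=0,1,2,3.
\end{equation}
Near $n=(1,1,1,1)$ we have $I_0=100\,n_an^a\neq0$. Inverting a Vandermonde matrix expresses each $n_c$ as a smooth function of $I_0,\dots,I_3$. There is thus a smooth function $V$ with $V(I)=n_1n_2n_3$ near this point. The invariant density $\fL=\fe V(I)$ contains no matter fields, and again equals $G(u)$.

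In both examples the potentials are affine functions of $u$, and $\omega_{[ab]\mu}=0$. By Eq.~(\ref{K2}), the periodic function $\fK_{(\ep)\nu}$ has the mean~(\ref{mean}). It cannot tend to zero as a distribution. Thus {\em the conservation law for energy--momentum, in the sense of Sec.~\ref{s:src}, can fail when only the tetrad, or only the connection, is of class $C^{0,1/3}$ and all other fields are smooth.}

The examples of Secs.~\ref{s:dyn} and~\ref{s:geo} have $\Delta(\ep)=O(\ep)$, so they lie exactly at the boundary of the condition~(\ref{cond}). By Sec.~\ref{s:AM} they all conserve angular momentum. The two laws~(\ref{laws}), which follow from one argument for smooth fields, therefore have different ranges of validity. The optimality refers to the class of all covariant Lagrangians. A particular Lagrangian may conserve energy--momentum under weaker assumptions, and our construction does not address the Euler equations.

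\end{document}
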